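# Noether Symmetries and Explicit Solutions of the Lane–Emden System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the radial Lane–Emden system with $p\ne q$, $p\neq1$, $q\ne1$ has a Noether symmetry of any order with an algebraic first integral only on the critical hyperbola, where the dilation is essentially the only one. We also prove that the critical ground state is explicit if and only if $p=q$, $p=1$ or $q=1$.

*Key words:* Noether symmetry; critical hyperbola; Darboux polynomial; classical function

*Mathematics Subject Classification:* 34C14; 34M15; 12H05

## 1 Introduction

This paper concerns the radial Lane–Emden system
$$u''+\frac{n-1}{r}u'+v^q=0,\qquad v''+\frac{n-1}{r}v'+u^p=0, \tag{1}$$
where $n\ge3$ is an integer, $p,q>0$ and $pq>1$. We establish the following property: *apart from the cases $p=q$, $p=1$ and $q=1$, the system has an algebraic conservation law only if it is critical, and even then its ground state is not an explicit function.*

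Here 'critical' means that $(p,q)$ lies on the hyperbola
$$\frac n{p+1}+\frac n{q+1}=n-2. \tag{2}$$
A ground state is a positive solution which is regular at $r=0$ and tends to zero at infinity. By 'explicit' we mean obtainable through finitely many algebraic operations, linear differential equations, abelian functions and first order algebraic differential equations. Section 6 gives the precise definition.

Our starting point is the paper of Bozhkov [2]. It shows, for several classes of equations, that the Lie point symmetries are Noether symmetries exactly for critical parameters, and it uses this fact to explain known exact solutions. For (1), the dilation is variational if and only if (2) holds (see [3] and [2, Theorem 8]). The problem of finding the ground state explicitly was posed in [3] and restated in [2]. This leaves two questions. Can Noether symmetries of higher order supply further integrals, on or off the hyperbola? For which exponents does the requested formula exist?

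The later symmetry studies [4, 15] deal with point symmetries. The critical ground state exists [13], is unique up to scaling and has known asymptotics [10], and is nondegenerate [6]. All positive entire solutions [7] and all positive solutions with an isolated singularity [9] have recently been classified. We know of no earlier answer to either question.

Theorem 1 answers the first question for algebraic integrals, and so extends the criterion of [2, 3] from point symmetries to symmetries of every order. Theorem 2 answers the second in all dimensions and on the whole hyperbola. Theorem 3 shows that for $p,q>1$ even second order algebraic equations, such as the Painlevé equations, do not help.

Several ideas are borrowed. The use of weights and invariant divisors comes from the irreducibility proofs for the first Painlevé equation by Kolchin–Kovacic, Nishioka [16] and Umemura [18]. Kovalevskaya exponents were related to algebraic integrals by Yoshida [19]. The sum of residues and the uniqueness of a Laurent expansion were used against special solutions of other equations by Hone [8] and Eremenko [5], respectively.

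## 2 The model system

Put
$$\alpha=\frac1{p+1},\qquad \beta=\frac1{q+1},\qquad a=\frac{2(q+1)}{pq-1},\qquad b=\frac{2(p+1)}{pq-1}.$$
Then $pa=b+2$ and $qb=a+2$, and (2) is equivalent to $a+b=n-2$. Following [10] (see also [1]), let $t=\ln r$, $D=d/dt$ and
$$x=\frac{ru'}u,\qquad y=\frac{rv'}v,\qquad F=\frac{r^2v^q}u,\qquad G=\frac{r^2u^p}v .$$
Then (1) becomes the *model system*
$$\begin{aligned}Dx&=-x^2-(n-2)x-F,&\qquad DF&=(2+qy-x)F,\\ Dy&=-y^2-(n-2)y-G,& DG&=(2+px-y)G.\end{aligned}\tag{3}$$
It is symmetric under $(x,F,p)\leftrightarrow(y,G,q)$. With $\sigma=2(n-1)/(1+\alpha+\beta)$, define
$$Q_0=xy+\beta F+\alpha G,\qquad Q=Q_0+\sigma(\beta x+\alpha y),\qquad P=r^{\sigma-2}uv\,Q .$$
Differentiation gives the Pohozaev type identity (cf. [14])
$$DP=\sigma(\sigma-n)\,r^{\sigma-2}uv\,(\beta x+\alpha y). \tag{4}$$
Condition (2) says that $\sigma=n$. In that case $P$ is the Noether integral of the dilation, and every solution regular at the origin satisfies $Q=0$.

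The critical ground state is known, up to scaling, in the following particular cases.

1. If $p=q$, then $u=v=[n(n-2)]^{(n-2)/4}(1+r^2)^{-(n-2)/2}$.
2. If $q=1$, then $n\ge5$, $u=[(n-4)(n-2)n(n+2)]^{(n-4)/8}(1+r^2)^{-(n-4)/2}$ and $v=-\Delta u$ (see [12]). The case $p=1$ is symmetric.

These are the cases which reduce to the conformally invariant polyharmonic equations of [2]. In Sections 3–5 we assume, as in [2, 3], that
$$p\ne q,\qquad p\ne1,\qquad q\ne1. \tag{5}$$
We shall repeatedly meet the polynomial
$$\Pi(\lambda)=\lambda^2-(a+b+1)\lambda+2(a+1)(b+1).$$

## 3 The Darboux polynomials of the model system

Let $L$ be any differential field containing $\mathbb C$ among its constants. The system (3) extends its derivation to $L[x,y,F,G]$. Give $x,y$ weight $1$ and $F,G$ weight $2$. Then $D$ raises weights by at most one, and the part which raises them is the $L$-linear derivation
$$\xi=-(x^2+F)\partial_x-(y^2+G)\partial_y+(qy-x)F\partial_F+(px-y)G\partial_G .$$

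A polynomial $f\ne0$ is a *Darboux polynomial* of $D$ if $Df=kf$ for a polynomial $k$, its cofactor. Necessarily $k=k_0+k_1x+k_2y$ with $k_i\in L$. The top weight part of $f$ is then a Darboux polynomial of $\xi$ with cofactor $k_1x+k_2y$. Factors of Darboux polynomials are Darboux polynomials. So are the coprime numerator and denominator of a rational function with polynomial cofactor.

For $\xi$, the polynomials $F$, $G$, $Q_0$ have cofactors $qy-x$, $px-y$, $-x-y$. We also let $\xi$ act modulo $Q_0$ and, in the critical case, $D$ modulo $Q$. Both quotients are polynomial rings in $x,y,F$, or equally in $x,y,G$.

**Lemma 1.** *Let $f$ be a Darboux polynomial in any of these settings. If $F\nmid f$, then $-k_2$ is a non-negative integer. If $G\nmid f$, then $-k_1$ is a non-negative integer. If neither divides $f$ and the top weight part of $f$ is an $L$-multiple of $F^iG^j$, then $i=j=0$.*

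*Proof.* Put $F=0$, and give $y,G$ degree one and $x$ degree zero. The part of the derivation which raises this degree is $-y(y\partial_y+G\partial_G)$. Hence $-k_2$ is the degree of $f|_{F=0}$. The second claim is symmetric. In the last claim $k_1=pj-i\le0$ and $k_2=qi-j\le0$, so $pq>1$ forces $i=j=0$. ∎

**Lemma 2.** *Up to a factor in $L$, the homogeneous Darboux polynomials of $\xi$ modulo $Q_0$ are the monomials $F^iG^j$. In four variables they are the products $F^iG^jQ_0^l$.*

*Proof.* We first work modulo $Q_0$. Suppose that there is a Darboux polynomial $f$ of weight $N>0$ divisible by neither $F$ nor $G$. This is a system of algebraic equations and inequations with complex coefficients, so by the Nullstellensatz we may take $L=\mathbb C$. We may also take $f$ irreducible.

With $m=p+2$ and $\varkappa=(p+1)/(q+1)$ we have
$$\xi=\zeta+(qy-x)F\partial_F-F(\partial_x-\varkappa\partial_y),\qquad \zeta=-x^2\partial_x+y\big((p+1)x-y\big)\partial_y .$$
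Write $f=f_0+Ff_1+\cdots$ with $f_i\in\mathbb C[x,y]$. The invariant lines of $\zeta$ through the origin are given by $x\,\zeta y-y\,\zeta x=xy(mx-y)=0$. Hence, up to a constant,
$$f_0=x^ey^j(y-mx)^\nu,\qquad N=e+j+\nu,\qquad k_1=(p+1)j-e-\nu,\qquad k_2=-j-\nu. \tag{6}$$

*Case 1: one of $p,q$, say $q$, is not an integer.* The terms linear in $F$ give
$$(\zeta+qy-x)(f_1/f_0)=(\partial_x-\varkappa\partial_y)\ln f_0 .$$
Put $f_1/f_0=x^{-2}\gamma(s)$ with $s=y/x$. Then
$$s(m-s)\gamma'+(1+qs)\gamma=e-\frac{\varkappa j}s-\frac{\nu(m+\varkappa)}{s-m}.$$
The rational function $\gamma$ has finite poles only at $0$ and $m$. A pole of order $l\ge1$ at these points produces a pole of the same order on the left, with leading coefficient multiplied by $1-lm$ or by $1+(l+q)m$. Both numbers are nonzero, so the poles are at most simple.

If $\gamma\sim s^l$ at infinity, the left side behaves like $(q-l)s^{l+1}$. As $q\notin\mathbb Z$, we get $l\le-1$. Therefore $\gamma=A/s+B/(s-m)$, and comparison at $0$, $m$ and $\infty$ gives
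$$A=\frac j{q+1},\qquad B=-\frac{\nu(m+\varkappa)}{m(q+1)+1},\qquad (q+1)(A+B)=e .$$
Thus
$$j-e=\nu\,\frac{m(q+1)+p+1}{m(q+1)+1}\ge\nu .$$
On the other hand, Lemma 1 and (6) give $(p+1)j\le e+\nu$. Hence $j=e=\nu=0$, contrary to $N>0$.

*Case 2: $p,q$ are integers.* By (5), $p,q\ge2$, so $a,b\le2$. Consider the vector field
$$\xi+(x+F/x)(x\partial_x+y\partial_y+2F\partial_F),$$
which is tangent to the plane $x=-a$. In this plane it vanishes at $y=-b$, $F=-a(a+1)$, with Jacobian matrix
$$\begin{pmatrix}b-a-1&2b/a\\-qa(a+1)&2(a+1)\end{pmatrix}.$$
The characteristic polynomial is $\Pi$. Since $(a+b+1)^2\le5(a+b+1)<8(a+1)(b+1)$, the eigenvalues $\lambda_\pm$ are non-real and have positive real part. By Poincaré's theorem the field is linearizable, and its only invariant analytic curves through this point are the two axes.

The restriction of $f$ to the plane has no multiple factor, because $f$ is irreducible and homogeneous. Evaluating its cofactor at the singular point, we find
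$$N+|k_1|a+|k_2|b=l_+\lambda_++l_-\lambda_-,\qquad l_\pm\in\{0,1\}.$$
The left side is real and positive, so it equals $1+a+b$.

By (6) and its symmetric counterpart, $N+k_1=(p+2)j$ and $N+k_2=(q+2)j'$ with integers $j,j'\ge0$. If $k_2=0$, then $j=0$, $k_1=-N$ and $N\ge q+2\geq4$. Then $N(1+a)=1+a+b$ contradicts $b\le2$. Likewise $k_1\neq0$. Hence $N=1$ and $k_1=k_2=-1$. Now (6) makes $f$ proportional to $y-(p+2)x$, and by symmetry also to $x-(q+2)y$. This is impossible.

Finally, in four variables remove all factors $F,G,Q_0$. What remains is congruent modulo $Q_0$ to a multiple of some $F^iG^j$. Thus $k_1=pj-i$ and $k_2=qi-j$, and Lemma 1 gives $i=j=0$. The weight is therefore zero. ∎

**Proposition 1.** *Let (2) hold. If a solution of (3) in a differential extension of $L$ satisfies $Q=0$ and $FG\neq0$, then $L(x,y,F)$ cannot have transcendence degree two over $L$.*

*Proof.* Otherwise the relations among $x,y,F$ form a differential prime ideal of height one. Its generator is an irreducible Darboux polynomial modulo $Q$, different from $F$ and $G$. By Lemma 2 its top weight part is a monomial in $F,G$. By Lemma 1 it has weight zero, a contradiction. ∎

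## 4 The Noether symmetries of the Lane–Emden system

The system (1) has the Lagrangian $r^{n-1}(u'v'-\alpha u^{p+1}-\beta v^{q+1})$. By Noether's theorem [17], its variational and divergence symmetries of all orders correspond, up to equivalence, to the first integrals $I(r,u,v,u',v')$ modulo constants. The characteristic attached to $I$ is $r^{1-n}(\partial I/\partial v',\partial I/\partial u')$.

Locally there are always four independent integrals, so some restriction is needed. In this section $L$ is the field of all meromorphic functions of $r$ on a disc in the right half-plane. We call $I$ *algebraic* if it is algebraic over the field $\mathcal F$ generated over $L$ by $u'$, $v'$ and all real powers of $u$ and $v$. Thus the dependence on $r$ is unrestricted.

**Lemma 3.** *Let $g$ be a homogeneous rational function whose denominator is a monomial in $F,G,Q_0$.*

(a) *If $g$ has weight $-1$ and $\xi g\in L$, then $g=0$.*

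(b) *If $g$ has weight $-2$ and $\xi g=(c_1x+c_2y)/Q_0$ with $c_i\in L$, then $c_1=c_2$.*

*Proof.* Suppose that $g\neq0$ has order $l$ along $Q_0=0$ and that $\xi g$ has larger order. Then $g/Q_0^l$ has cofactor $l(x+y)$ modulo $Q_0$. By Lemma 2 it is a multiple of $F^{lb/2}G^{la/2}$, so
$$g\ \text{ has weight }\ l(a+b+2). \tag{7}$$

Put $\epsilon=0$ in (a) and $\epsilon=1$ in (b). By (7), $g$ cannot have a pole of order greater than $\epsilon$ along $Q_0=0$. Let $h$ be the class of $Q_0^\epsilon g$ modulo $Q_0$. It has weight $\epsilon-1$, and $(\xi+\epsilon(x+y))h$ is a polynomial.

Suppose that $h$ has a pole of order $i\ge1$ along $F=0$. Its leading coefficient is a Laurent polynomial in $x,y$ with $\zeta$-cofactor $i(qy-x)-\epsilon(x+y)$. It therefore has the form (6), with $e,j\in\mathbb Z$ and $\nu\geq0$. Comparing cofactors gives $j=\epsilon-iq-\nu$, so $j\le0$, and shows that the weight of $h$ is $(p+2)j+\epsilon-i$. This equals $\epsilon-1$ only if $j=0$ and $i=1$. Then $q+\nu=\epsilon$, so $q=1$, which is excluded. Symmetrically, $h$ has no pole along $G=0$.

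Thus $h$ is a polynomial. In (b) it lies in $L$, and $c_1x+c_2y=h(x+y)$. In (a) it is zero. Then $g$ and $\xi g$ vanish on $Q_0=0$, so $\xi g=0$, and (7) forces $g=0$. ∎

**Theorem 1.** *Let (5) hold. The system (1) has a Noether symmetry, of any order, with a nonconstant algebraic first integral if and only if $(p,q)$ is on the critical hyperbola. In that case every algebraic first integral is a function of $P$.*

*Proof.* Sufficiency follows from (4). Conversely, let $I$ be an algebraic first integral. The coefficients of its minimal polynomial are first integrals, so we may assume that $I\in\mathcal F$.

We use the standard Kolchin–Ostrowski argument. Let $K=L(x,y,F,G)$. The ring $\mathcal B=\sum_{\lambda,\mu}Ku^\lambda v^\mu$ is graded by $\mathbb R^2$ modulo the lattice spanned by $(-1,q)$ and $(p,-1)$, and $D$ preserves the grading. Choose a nonzero $B\in\mathcal B$ with $BI\in\mathcal B$ having as few components as possible, one of them equal to $1$. Then $(DB)I\in\mathcal B$, and $DB$ has fewer components, so $DB=0$. All components of $B$ and $BI$ are therefore first integrals. Hence we may assume that $I=u^\lambda v^\mu h$ with $0\neq h\in K$.

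The numerator and denominator of $h$ are Darboux polynomials. By Lemma 2, the top weight part of $h$ is an $L$-multiple of $F^iG^jQ_0^l$ with $i,j,l\in\mathbb Z$. Its cofactor is $-\lambda x-\mu y$, which means that $u^\lambda v^\mu F^iG^j=r^{2i+2j}(uv)^l$. So $I/P^l$ belongs to $K$ and has an expansion
$$I/P^l=\ell\,(1+g_1+g_2+\cdots),\qquad \ell\in L,$$
where $g_k$ has weight $-k$ and a denominator as in Lemma 3. By (4),
$$D\ln(I/P^l)=-l\sigma(\sigma-n)(\beta x+\alpha y)/Q .$$
The terms of weight $0$ give $\xi g_1=-D\ell/\ell$. By Lemma 3(a), $g_1=0$ and $\ell\in\mathbb C$. The terms of weight $-1$ now give
$$\xi g_2=-l\sigma(\sigma-n)(\beta x+\alpha y)/Q_0 .$$
Since $\alpha\ne\beta$, Lemma 3(b) yields $l(\sigma-n)=0$.

Thus $I/P^l-\ell$ is a first integral in $K$. If it is nonzero, it has negative weight. The same argument applies to it with an exponent $l'$, and $l'<0$ by (7). For $\sigma\ne n$ this is impossible, so $I$ is constant. For $\sigma=n$ we repeat the procedure and expand $I$ in descending powers of $P$ with constant coefficients. Termwise differentiation gives $dI\wedge dP=0$. ∎

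## 5 The algebraic trajectories in the critical case

From now on (2) holds, so that $Q=(x+a)(y+b)-ab+(bF+aG)/n$. We first examine movable singularities.

**Lemma 4.** *Consider a solution of (3) with $Q=0$ in Puiseux series of $\tau=t-t_0$, with $x\sim-a/\tau$ and $y\sim-b/\tau$.*

(a) *If $\Pi$ has no rational root, this solution is unique and contains only integer powers of $\tau$.*

(b) *In all cases, the coefficient of $\tau^{-1}$ in $FG$ is a nonzero number depending only on $a,b$.*

*Proof.* Put $\delta=b-a$, $c=ab$, $h=2c+n$, $e=n^2-2h$ and $\kappa=n^2-4c$, so that $\delta^2=(n-2)^2-4c$. Condition (5) means that $\delta\ne0,\pm2$. Introduce $S,T,M$ by
$$1+x/a=S+(\delta-2)T,\qquad 1+y/b=S+(\delta+2)T,\qquad M=F/a-G/b .$$
Then $D\ln F=2S+2nT$ and $D\ln G=2S-2nT$. The equation $Q=0$ reads $F/a+G/b=n(1-(S+\delta T)^2+4T^2)$. The sum and the difference of the equations for $x/a$ and $y/b$, and the equation for $M$, give
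$$DS+\delta\,DT=S^2-1+2\delta T-\kappa T^2, \tag{8}$$
$$M=(4-\delta^2)DT-\delta\,DS+2\delta S(S-1)+2eST, \tag{9}$$
$$DM=2SM+2n^2T\big(1-(S+\delta T)^2+4T^2\big). \tag{10}$$

We have $S\sim-1/\tau$ and $T=o(1/\tau)$. Let $S_*,T_*$ be the coefficients of $\tau^{\lambda-1}$, where $\lambda>0$. After elimination of $M$, these equations express
$$(\lambda+1)S_*+\delta(\lambda-1)T_*\qquad\text{and}\qquad \Pi(\lambda)T_*$$
through the preceding coefficients. Both expressions vanish for the least non-integer $\lambda$ that occurs. That $\lambda$ is therefore a root of $\Pi$, and (a) follows.

Now $\Pi(\lambda)=\lambda^2+(2-\lambda)(n-1)+2c$ is positive on $[0,2]$. So non-integer $\lambda$ exceed $2$, and such terms do not affect the equations with $\lambda=1,2,3$. Omitting them, write
$$S=-\tau^{-1}+S_0+S_1\tau+S_2\tau^2+\cdots,\qquad T=T_0+T_1\tau+T_2\tau^2+\cdots .$$
Equation (8) gives $S_0=0$ and
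$$3S_1+\delta T_1=-1+2\delta T_0-\kappa T_0^2,\qquad 2S_2+\delta T_2=(\delta-\kappa T_0)T_1. \tag{11}$$
Write $M=\delta\tau^{-2}+M_{-1}\tau^{-1}+M_0+M_1\tau+\cdots$. Equation (9) gives
$$M_{-1}=2\delta-2eT_0,\qquad M_0=(4-\delta^2-2e)T_1-5\delta S_1,$$
$$M_1=2(4-\delta^2-e)T_2-6\delta S_2-M_{-1}S_1,$$
while (10) gives
$$M_{-1}=-2n^2T_0,\qquad M_0=\delta S_1-n^2(T_1-2\delta T_0^2),$$
$$3M_1=2M_{-1}S_1+2\delta S_2-2n^2T_2+2n^2T_0\big(4\delta T_1+2S_1+1+(4-\delta^2)T_0^2\big).$$

Let $W=1+\delta^2(c+n)/h^2>0$. Comparing the two values of $M_{-1}$ and of $M_0$, and using (11), we get
$$T_0=-\frac\delta{2h},\qquad T_1=-\frac{\delta W}{2(c+2)},\qquad \delta-\kappa T_0=-n(n+2)T_0 .$$
Comparing the two values of $M_1$, with $\Pi(3)=2c+10-n$, we get
$$\big(2\Pi(3)-5\delta^2\big)T_2-10\delta S_2=n^2T_0(5\delta T_1+2W).$$
Adding $5\delta$ times the second equation in (11) gives $\Pi(3)T_2=nT_0(nW-5\delta T_1)$. Substituting this back into (11), we find
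$$2\Pi(3)S_2=-nT_0T_1\big[(n+2)\Pi(3)-2n(c+2)-5\delta^2\big].$$
The bracket equals $24-6\delta^2$, so
$$\Pi(3)\,S_2=3n(\delta^2-4)\,T_0T_1\ne0 . \tag{12}$$

In particular, no such solution exists when $\Pi(3)=0$. Otherwise $S_2$ is nonzero and is determined by $a,b$. Since $D\ln(FG)=4S$, the coefficient in (b) is $\frac43ab(a+1)(b+1)S_2$. ∎

The right side of (12) vanishes exactly in the particular cases of Section 2.

**Proposition 2.** *For the ground state, the field $\mathbb C(x,y,F,G)$ has transcendence degree at least two over $\mathbb C$.*

*Proof.* The ground state is analytic at $r=0$ and $F\sim\mathrm{const}\cdot r^2$ there, so the degree is positive. Suppose that it is one. Let $C$ be the compact Riemann surface of the field, and let $dt$ be the meromorphic form on $C$ defined by $df=(Df)\,dt$. We may assume that $q<p$, so that $a<b$ and $p>1$.

We shall apply the residue theorem to $\omega=FG\,dt$. By (3),
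$$(pq-1)(x+a)\,dt=\frac{dF}F+q\frac{dG}G,\qquad (pq-1)(y+b)\,dt=p\frac{dF}F+\frac{dG}G. \tag{13}$$
These forms have at most simple poles, with real residues.

*Step 1: poles of $dt$.* At such a point $x,y$ are regular by (13), and $Dx=Dy=0$. Hence $F,G$ are regular, with values $-x(x+n-2)$ and $-y(y+n-2)$. If $(x,y)=(-a,-b)$ at this point, then $Q=-2ab/n\neq0$, which is excluded. So the pole of $dt$ is simple, and one of the forms (13) has a nonzero residue. It follows that $F$ or $G$ vanishes. Thus both residues in (13) are positive, and $\omega$ is regular.

*Step 2: the other points.* Here $dt=d\tau$, where $\tau=z^m$ for a local coordinate $z$ and some $m\geq1$. By (13), $\tau x$ and $\tau y$ are holomorphic, with real values $\mu$ and $\nu$. In the variable $\tau$, the functions $F$ and $G$ have orders $q\nu-\mu$ and $p\mu-\nu$. By (3),
$$\tau^2F\to\mu(1-\mu),\qquad \tau^2G\to\nu(1-\nu).$$
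If both limits are nonzero, then $(\mu,\nu)=(-a,-b)$, and we call the point a *blow-up point*. Otherwise $\mu$ or $\nu$ is $0$ or $1$. The limit of $\tau^2Q=0$ is
$$\mu\nu+\beta\mu(1-\mu)+\alpha\nu(1-\nu)=0,$$
which leaves
$$(\mu,\nu)=(0,0),\quad(1,0),\quad(0,1),\quad(q+2,1),\quad(1,p+2). \tag{14}$$

In the first four cases $FG$ has order $0$, $p-1$, $q-1$ and $p(q+2)-3$. All these exceed $-1$, so $\omega$ is regular.

In the last case put $\theta=q(p+2)>1$, $\hat x=\tau x$ and $\hat y=\tau y$. From (3) and $Q=0$,
$$\tau D\hat x=\hat x(1-\hat x)+O(\tau),\qquad \tau D\hat y=\hat y\big((p+1)\hat x+1-\hat y\big)+O(\tau).$$
A first correction $\tau^\lambda$ to $(\hat x,\hat y)=(1,p+2)$ with $0<\lambda<1$ would require $\lambda=-1$ or $\lambda=-p-2$. So there is none, and $FG=\mathrm{const}\cdot\tau^{\theta-3}(1+O(\tau))$. Hence $\omega$ has no residue unless $\theta=2$.

*Step 3: the sum of the residues.* Outside the blow-up points the forms (13) have non-negative residues. Without blow-up points all these residues would vanish, and $F,G$ would be constant. So blow-up points exist. By Lemma 4(b), the residues of $\omega$ at them are positive integer multiples of one nonzero number. This contradicts the residue theorem, unless $\theta=2$ and $C$ contains a point of type $(1,p+2)$.

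*Step 4: the remaining case.* The condition $\theta=2$ is equivalent to $3a^2-(n-6)a+2n=0$. It implies $a>2$ and $3ab=2n(a+1)$.

We claim that $\Pi$ has no rational root. Otherwise $ab$, and hence $a$, is rational. Then $k=3a$ is a rational root of $k^2-(n-6)k+6n$, so it is an integer greater than $6$, and $n=k+12+72/(k-6)$. Nine times the discriminant of $\Pi$ equals
$$9(n-1)(n-9)-16n(k+3).$$
For $k\ge12$ we have $24<n\le k+24$, and this number is less than $n(82-7k)<0$. For the remaining values $k=7,8,9,10$ it equals $51860$, $13409$, $5616$, $2561$. None of these is a square, which proves the claim.

Since $x,y,F,G$ generate the function field of $C$, Lemma 4(a) shows that there is exactly one blow-up point and that $m=1$ there. The residue of $x\,dt$ at this point is $-a$.

Consider a pole of $dt$ with residue $\rho$. By Step 1, $\rho(x+a)>0$ at this point. If $F$ vanishes there, then $x=0$ or $x=2-n$. Otherwise $G$ vanishes, $y=0$ or $y=2-n$, and $x=2+qy$. So one of the following holds:

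- $\rho>0$ and $x\in\{0,2\}$;
- $\rho<0$ and $x=-(a+b)$;
- $\rho<0$, $x=-a(q+1)$, and $G$ has a zero of order $2(q+1)|\rho|$.

Let $R$ be the sum of $|\rho|$ over the poles of the second kind. Let $J$ be the total order of $G$ at those of the third kind. The limit $r\to0$ defines a pole of the first kind at which $F$ has order $2\rho$, so $\rho\ge1/2$ there. The residue theorem for $dt$ and for $x\,dt$ gives
$$R+\frac J{2(q+1)}\ge\frac12,\qquad (a+b)R+\frac{aJ}2<a .$$
The second inequality is strict because of the point of type $(1,p+2)$. Hence $J\le1$. For $J=0$ we obtain $b<a$, and for $J=1$ we obtain $qb<a$. Both are false. ∎

## 6 The ground states of the critical Lane–Emden system

A differential field of meromorphic functions on a small disc is called *explicit* if it is reached from $\mathbb C(r)$ by finitely many differential field extensions $L\subset M$ of two kinds:

1. $M$ has transcendence degree at most one over $L$;
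2. $M$ is strongly normal over $L$ in the sense of Kolchin [11].

A function is explicit if it belongs to such a field. The first kind includes algebraic functions, integrals, exponentials and solutions of all first order algebraic differential equations. The second includes solutions of linear equations of any order, and abelian functions of elements of $L$. Thus all elementary, Liouvillian, hypergeometric and elliptic functions are explicit, as are all classical functions in the sense of [18].

We need only the defining property of the second kind [11, Chapter VI]: if $M'$ is a copy of $M$ over $L$ in a universal differential field, then $M$ lies in a field generated over $M'$ by finitely many constants. For a linear system with fundamental matrices $Y$ in $M$ and $Z$ in $M'$, these are the entries of $Z^{-1}Y$.

**Theorem 2.** *Let $n\ge3$ and let $(p,q)$ be on the critical hyperbola. The ground state of (1) is explicit if and only if $p=q$, $p=1$ or $q=1$. In every other case*
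$$\frac{ru'}u,\qquad \frac{rv'}v,\qquad \frac{r^2v^q}u$$
*are algebraically independent over every explicit field, and neither $u$ nor $v$ is explicit.*

*Proof.* The three special cases are listed in Section 2, so assume (5). By Propositions 1 and 2, the functions $x,y,F$ are algebraically independent over $\mathbb C$.

Suppose that they are independent over a differential field $L$. Over a differential extension of transcendence degree at most one, they generate a field of transcendence degree at least two. By Proposition 1 that degree is three, so they remain independent. In particular, they are independent over $\mathbb C(r)$.

If $M$ is strongly normal over $L$, choose a copy $M'$ which is algebraically independent of $M(x,y,F)$ over $L$. Then $x,y,F$ are independent over $M'$. Adjoining constants one at a time preserves independence, by the preceding paragraph. So they are independent over $M$. Induction proves independence over every explicit field.

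If $u$ or $v$ belonged to an explicit field, so would $x$ or $y$. ∎

Thus $Q=0$, which comes from the Noether integral, generates all algebraic relations among $x,y,F,G$ with explicit coefficients. For most exponents the class of permitted operations can be enlarged further.

**Theorem 3.** *Let (2) and (5) hold, and suppose that $\Pi$ has no rational root. This is so whenever $p,q>1$, and whenever $n\le9$. Then $x,y,F$ remain algebraically independent if extensions of transcendence degree two are also allowed in the definition of explicit fields.*

*Proof.* The discriminant of $\Pi$ equals
$$(n-1)(n-9)-8ab=2(b-a)^2+2-(n+1)^2 .$$
It is negative if $n\le9$. It is also negative if $|b-a|<2$, that is, if $p,q>1$.

In view of the preceding proof, it suffices to show that $K=L(x,y,F)$ never has transcendence degree one over a differential field $L$. Suppose that it does. We may take $L$ algebraically closed, so that $K$ is the function field of a curve over $L$. Let $z$ be a local parameter at a point of this curve. The derivation $D$ extends continuously to $L((z))$.

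If $Dz$ vanishes at the point, all logarithmic derivatives are regular there. By (3), so are $x,y$, and then $F,G$.

Otherwise $Dz$ has order $1-m$ with $m\ge1$. Solving $D\tau=1$ term by term gives a series $\tau$ of order $m$, and $L((z))=L((\tau^{1/m}))$. Now $D$ is $\partial/\partial\tau$ plus differentiation of the coefficients. The latter does not affect the leading terms. So, as in Step 2 of Proposition 2, either the point is a blow-up point or (14) holds.

The real divisors $\operatorname{div}F+q\operatorname{div}G$ and $p\operatorname{div}F+\operatorname{div}G$ have degree zero and are non-negative outside the blow-up points. If there were no such point, then $F,G\in L$, whence $x,y\in L$. So a blow-up point exists.

At this point, the recursion of Lemma 4(a) acquires only extra terms containing derivatives of preceding coefficients. By induction these terms vanish and all coefficients are complex numbers. Hence $x,y,F\in\mathbb C((\tau))$. Since $L$ and $\mathbb C((\tau))$ are linearly disjoint over $\mathbb C$ in $L((\tau))$, the field $\mathbb C(x,y,F)$ has transcendence degree one. This contradicts Proposition 2. ∎

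These theorems concern $u$ and $v$ as functions of $r$. Representations through an auxiliary parameter are not treated here. Theorem 2 has no exceptional exponents, while Theorem 3 omits a countable set with $n\ge10$ and $\min(p,q)<1$. This suggests the following

**Problem.** Decide whether the conclusion of Theorem 3 holds when $\Pi$ has rational roots.
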